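\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\FT}{\mathrm{FT}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}

\begin{document}

\title{Categorified Young symmetrizers over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We diagonalize the full twist in the type $A$ Hecke category over $\Z$. The eigenmaps are the Garsia--Haiman determinants, regarded as morphisms into the $y$-ified full twist. As a consequence, we obtain categorified Young symmetrizers for all standard tableaux over every commutative ring, together with their $y$-ifications and the associated colored HOMFLYPT homologies. This proves the existence half of a conjecture of Conners. We also show that integral HOMFLYPT homology is finitely generated under the addition of full twists, so that torsion is bounded in every such family.
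\end{abstract}

\maketitle

\section{Introduction}

The colored HOMFLYPT polynomials of a link are obtained by cabling it and inserting Young idempotents of the Hecke algebra. These idempotents project onto the simultaneous eigenspaces of the full twist braids, and they can be written down by Lagrange interpolation. The interpolation has denominators, which upon categorification become semi-infinite complexes of Soergel bimodules.

The complexes for a single row and a single column were constructed by Hogancamp \cite{Hog18} and Abel--Hogancamp \cite{AH17}. For general partitions, Elias--Hogancamp developed a theory of categorical diagonalization \cite{EH17a}. Here an eigenvalue is replaced by an \emph{eigenmap} from a shift of the identity to the full twist, and the minimal polynomial is replaced by a contractible tensor product of cones. They diagonalized the type $A$ full twist in characteristic zero \cite{EH17b}, using Kazhdan--Lusztig theory. Elias--Jensen conjectured analogous statements in characteristic $p$ and verified them in type $C_2$ \cite{EJ}.

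A further ingredient is needed to state mirror symmetry for colored homology. Conners conjectured in \cite{Con} that all categorified Young symmetrizers admit $y$-ifications in the sense of \cite{GH22} and that these define link homology theories. He further conjectured that transposing the colors exchanges two of the gradings. Building on \cite{Elb22}, he constructed the theory for a single column, and he verified the symmetry for a row and a column on positive torus knots.

In this paper we diagonalize the full twist over $\Z$, and we construct the $y$-ified projectors and link homologies for all partitions. Our proof does not lift the argument of \cite{EH17b}. Instead we write the eigenmaps down and check them with one determinant evaluation.

\subsection{Eigenmaps via Determinants}

Let $R=\Z[x_1,\dots,x_n]$ and $\Y=\{y_1,\dots,y_n\}$. As in \cite{Con}, we record quantum and homological degrees by $q$ and $t$, and we set $\deg x_k=Q=q^2$ and $\deg y_k=T=q^{-2}t^2$. We regard a partition $\lambda\vdash n$ as the set of boxes $(i,j)$ with $i\geq 0$ and $0\leq j<\lambda_{i+1}$. Its \emph{Garsia--Haiman determinant} \cite{GaH93} is
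\[
\Delta_\lambda:=\det\big(x_k^{\,i}y_k^{\,j}\big)_{1\leq k\leq n,\ (i,j)\in\lambda},
\qquad\text{of degree}\quad
\theta_\lambda:=\prod_{(i,j)\in\lambda}Q^iT^j .
\]
Let $\FT$ be the Rouquier complex of the full twist on $n$ strands and $\FT^y$ its $y$-ification. Changing crossings gives a \emph{splitting map} $\psi\colon\FT^y\to R[\Y]$, recalled in \S\ref{sec:split}.

\begin{theorem}\label{thm:A}
For each $\lambda\vdash n$ there is a closed degree zero morphism $\alpha^y_\lambda\colon\theta_\lambda R[\Y]\to\FT^y$ over $\Z$, unique up to homotopy, with $\psi\circ\alpha_\lambda^y=\Delta_\lambda$. Let $\alpha_\lambda\colon\theta_\lambda R\to\FT$ be its reduction modulo $\Y$. Then, in any order of the factors,
\[
\bigotimes_{\lambda\vdash n}\Cone(\alpha_\lambda)\simeq0
\qquad\text{and}\qquad
\bigotimes_{\lambda\vdash n}\Cone(\alpha^y_\lambda)\simeq0,
\]
and no factor can be omitted.
\end{theorem}

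Gorsky--Negu\c{t}--Rasmussen predicted that eigenmaps should correspond to sections of line bundles on Hilbert schemes \cite{GNR21}. Over $\mathbb{C}$, Gorsky--Hogancamp identified the morphisms $R[\Y]\to\FT^y$ with the ideal generated by alternating polynomials \cite{GH22}. Our construction of $\alpha_\lambda^y$ is an integral version of their argument. The new point is Proposition \ref{prop:key}: on the cell of $\lambda$, the map $\alpha_\lambda$ acts by an integer, and this integer must divide a product of Vandermonde determinants. It is therefore a unit.

Let $J_k=\sigma_{k-1}\cdots\sigma_1\sigma_1\cdots\sigma_{k-1}$ be the $k$th Jucys--Murphy braid and $F(J_k)$ its Rouquier complex.

\begin{theorem}\label{thm:B}
There are bounded below complexes $P_\lambda$ and $P_\tau$ of Soergel bimodules over $\Z$, indexed by the partitions and the standard tableaux of size $n$, with the following properties.
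\begin{enumerate}
\item The identity $R$ is a finite iterated extension of the $P_\lambda$, each occurring once, and likewise of the $P_\tau$.
\item Each of the two families consists of pairwise orthogonal idempotents, up to homotopy.
\item $P_\lambda$ commutes with every bounded below complex up to homotopy, and $\Cone(\alpha_\lambda)\otimes P_\lambda\simeq0$.
\item $F(J_k)\otimes P_\tau\simeq Q^iT^jP_\tau$, where $(i,j)$ is the box of $\tau$ labeled $k$.
\end{enumerate}
These complexes have $y$-ifications $P^y_\lambda$, $P^y_\tau$ with the same properties among $y$-ifications with trivial permutation.
\end{theorem}

Homotopy equivalences survive base change, so the vanishing in Theorem \ref{thm:A} and all of Theorem \ref{thm:B} hold over every commutative ring. In particular, they give the type $A$ case of the diagonalization of the full twist in characteristic $p$. We use bounded below complexes because they are better suited to $y$-ification. With this convention $P_{(1^n)}$ is the dual projector $P_{1^n}^\vee$ of \cite{Con}.

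\subsection{Applications to Link Homology}

Our first application is the existence half of the conjecture in \cite{Con}, with arbitrary coefficients.

\begin{theorem}\label{thm:C}
Let $\Bbbk$ be a commutative ring, and let $\mathcal{L}$ be an oriented link with a partition $\lambda$ or a standard tableau $\tau$ on each component. Cable $\mathcal{L}$, insert the projectors $P_\lambda^y$ or $P_\tau^y$, and apply $HHH^y$ over $\Bbbk$. Up to an overall shift, the resulting triply graded $\Bbbk$-module is an invariant of the colored link.
\end{theorem}

The second concerns ordinary, uncolored homology. Given a braid $\beta$ on $N\geq n$ strands, let $\beta_m$ be the braid obtained by appending $m$ positive full twists on the first $n$ strands.

\begin{theorem}\label{thm:D}
The group $\bigoplus_{m\geq0}HHH(F(\beta_m))$ is a finitely generated module over the polynomial ring $\Z[x_1,\dots,x_N][\alpha_\lambda:\lambda\vdash n]$. Consequently, a single positive integer annihilates the torsion subgroups of all the $HHH(F(\beta_m))$. Moreover, over any field, the series
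\[
(1-Q)^N\prod_{\lambda\vdash n}(1-s\,\theta_\lambda)\ \sum_{m\geq0}s^m\dim HHH(F(\beta_m))
\]
is a Laurent polynomial in $s$ and the three grading variables.
\end{theorem}

\subsection{Outlook}

Exchanging the alphabets $x$ and $y$ takes $\Delta_\lambda$ to $\pm\Delta_{\lambda^t}$, so mirror symmetry is visible in our eigenmaps. We do not prove the symmetry of the colored homologies themselves, which is the second half of the conjecture in \cite{Con}. Nor do we treat Coxeter groups other than $\mathfrak{S}_n$.

\subsection{Structure}

Section \ref{sec:back} collects background. In Section \ref{sec:cell} we compute the action of the full twist on a cell. Section \ref{sec:eigen} constructs the eigenmaps and contains the main argument. We build the projectors and prove Theorems \ref{thm:A} and \ref{thm:B} in Section \ref{sec:proj}. Theorems \ref{thm:C} and \ref{thm:D} are proved in Section \ref{sec:links}.

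\section{Categorical Background}\label{sec:back}

\subsection{Soergel Bimodules}\label{sec:sbim}

We follow the conventions of \cite{Con}, with ground ring $\Z$. Put $\hat B_i=R\otimes_{R^{s_i}}R$ and $B_i=q^{-1}\hat B_i$. The category $SBim_n$ is generated by the $B_i$ under tensor products, shifts, sums and summands. We write tensor products by juxtaposition and denote the right action of $x_i$ by $x_i'$. The symbol $\Hom$ includes morphisms of all degrees.

Each $B_i$ is self-dual, so every object has duals. Morphism spaces between products of the $B_i$ are finitely generated free $R$-modules, and they commute with base change from $\Z$ to any field \cite{EW16,Abe21}.

For a composition $\ba$ of $n$, let $\mathfrak{S}_\ba$ be the Young subgroup, $R^\ba$ its ring of invariants, and $B_\ba=R\otimes_{R^\ba}R$. Call a bimodule \emph{$\ba$-induced} if it has the form $R\otimes_{R^\ba}N$ for an $(R^\ba,R)$-bimodule $N$. Since $R$ is free over $R^\ba$, an $\ba$-induced bimodule $M$ is a summand of $B_\ba M$.

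We will use the following family of bimodules. Suppose that a composition $\bb$ has a part $k$, occupying the strands $d,\dots,f-1$, followed by a part $1$ occupying the strand $f$. Let $\bb'$ be obtained by swapping these two parts, and $\bc$ by merging them. Set
\[
g_j=\prod_{i=j}^{f}(z-x_i)\in R[z]\qquad(d\leq j\leq f+1).
\]
Then $R^\bb=R^\bc[z]/(g_d)$, with $z=x_f$, so each $R[z]/(g_j)$ is an $(R,R^\bb)$-bimodule. For $M=R\otimes_{R^\bb}N$, put
\[
M_j:=R[z]/(g_j)\otimes_{R^\bb}N .
\]
Thus $M_{f+1}=0$ and $M_f=M$. The bimodule $M_d=R\otimes_{R^\bc}N$ is $\bc$-induced. The bimodule $M_{d+1}$ is $\bb'$-induced, because $g_{d+1}\in R^{\bb'}[z]$.

In the next lemma, $M_l\cdot g$ denotes a summand labeled by $1\otimes g$. It is a copy of $M_l$ shifted by $\deg g$.

\begin{lemma}\label{lem:decomp}
For $d\leq j<f$ and $l\neq j+1$ we have
\begin{align*}
\hat B_jM_{j+1}&=M_j\cdot1\ \oplus\ M_{j+2}\cdot(z-x_{j+1}),\\
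\hat B_jM_l&=M_l\cdot1\ \oplus\ M_l\cdot(z-x_{j+1})=M_l\cdot1\ \oplus\ M_l\cdot(z-x_j).
\end{align*}
\end{lemma}

\begin{proof}
The ring $R[z]$ is free over $R^{s_j}[z]$ on $\{1,z-x_{j+1}\}$, and also on $\{1,z-x_j\}$. If $l\neq j+1$, then $g_l$ is $s_j$-invariant. The ideal $(g_{j+1})$ is spanned over $R^{s_j}[z]$ by $g_j\cdot1$ and $g_{j+2}\cdot(z-x_{j+1})$. The resulting decompositions respect the right action of $R^\bb$, which is through $R^\bc[z]\subset R^{s_j}[z]$.
\end{proof}

Hence every $M_j$ is a Soergel bimodule if $M$ is. Taking $M=B_\bb$ gives $M_d=B_\bc$. By induction, each $B_\ba$ is a summand of a shifted product of those $B_i$ with $s_i\in\mathfrak{S}_\ba$.

We also have $B_iB_i\cong qB_i\oplus q^{-1}B_i$, distant $B_i$ commute, and the case $k=2$ of the lemma gives $B_iB_{i+1}B_i\oplus B_{i+1}\cong B_{i+1}B_iB_{i+1}\oplus B_i$. Any nonreduced word can be changed by braid moves into one with a repeated adjacent letter. So $SBim_n$ is generated under shifts, sums and summands by the finitely many products of at most $\binom n2$ of the $B_i$.

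\subsection{Rouquier Complexes}

The Rouquier complexes are
\[
F(\sigma_i)=\big(B_i\xrightarrow{\ unzip\ }q^{-1}tR\big),\qquad
F(\sigma_i^{-1})=\big(qt^{-1}R\xrightarrow{\ zip\ }B_i\big),
\]
where $unzip(1)=1$ and $zip(1)=x_i-x_{i+1}'$. They satisfy the relations of the braid group up to homotopy over $\Z$ \cite{Rou04,Kra10}. The cohomology of $F(\beta)$ is concentrated in degree zero. There it is a shift of the twisted bimodule $R_w$, where $w$ is the permutation of $\beta$. One Gaussian elimination gives
\begin{equation}\label{eq:absorb}
F(\sigma_i)B_\ba\simeq qB_\ba\qquad\text{if }s_i\in\mathfrak{S}_\ba .
\end{equation}

\begin{lemma}\label{lem:slide}
Let $\gamma$ be a braid with permutation $w$. Suppose that $\gamma\sigma_i\gamma^{-1}=\sigma_{w(i)}$ and $w(i+1)=w(i)+1$ for all $i$ in a set $I$. If $M$ is a summand of a sum of shifted products of the $B_i$ with $i\in I$, then $F(\gamma)MF(\gamma^{-1})\simeq R_wMR_{w^{-1}}$.
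\end{lemma}

\begin{proof}
The bimodule $B_i$ is the cone of a generator of the infinite cyclic group of degree zero morphisms $q^{-1}tR\to F(\sigma_i)$ in the homotopy category. Conjugation by $F(\gamma)$ is a monoidal autoequivalence, so it takes $B_i$ to $B_{w(i)}$. It therefore takes $M$ to a summand of a bimodule placed in degree zero. This summand is determined by its cohomology, which is $R_wMR_{w^{-1}}$.
\end{proof}

In particular, if $\bb$ is a rearrangement of $\ba$, then $B_\bb$ is conjugate to $B_\ba$ by a Rouquier complex.

\subsection{Y-ification}

A \emph{$y$-ification} of a complex $C$ with permutation $w$ is $C[\Y]$ together with a connection $\delta$ of degree $t$ that reduces to $d_C$ modulo $\Y$ and satisfies $\delta^2=\sum_i(x_{w(i)}-x_i')y_i$. For bounded below $C$, we allow infinite series in $\Y$ as long as they are finite on each term of $C$. The permutation is trivial unless we say otherwise. The operator $\partial\delta/\partial y_i$ is a homotopy between $x_{w(i)}$ and $x_i'$; this is \emph{dot sliding}.

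The complexes $F^y(\sigma_i^{\pm1})$ are obtained by adding a backwards arrow $(y_{i+1}-y_i)\,zip$, respectively $(y_{i+1}-y_i)\,unzip$. We use two facts from \cite{GH22}, in the form given over an arbitrary ground ring in \cite[\S4]{Con}.
\begin{itemize}
\item[(Y1)] Any $y$-ification of a contractible bounded below complex is contractible.
\item[(Y2)] Up to homotopy equivalence, $F^y(\beta)$ depends only on the braid $\beta$.
\end{itemize}

\subsection{Cell Ideals}\label{sec:ideals}

The \emph{shape} of a composition is the partition whose column lengths are its parts. Fix a total order on the partitions of $n$ such that $\lambda<\nu$ whenever $\nu^t$ strictly dominates $\lambda^t$. Let $\I_{\geq\lambda}\subset SBim_n$ consist of the summands of sums of shifts of the bimodules $MB_\ba M'$, where $M,M'\in SBim_n$ and $\ba$ has shape $\geq\lambda$. Define $\I_{>\lambda}$ similarly. These are two-sided tensor ideals. By \S\ref{sec:sbim}, each is generated by a single object under shifts, sums and summands.

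Let $\QQ_\lambda$ be the quotient of $SBim_n$ by the morphisms that factor through $\I_{>\lambda}$. This is again an additive monoidal category.

The following fact is needed only for the minimality statement in Theorem \ref{thm:A} and for the passage from partitions to tableaux. Over an algebraically closed field, Soergel bimodules form a Krull--Schmidt category whose split Grothendieck group is the Hecke algebra. Label the simple modules $V_\nu$ of this algebra over $\mathbb{Q}(q)$ so that $[B_\ba]V_\nu\neq0$ exactly when $\nu^t$ dominates the sorted composition $\ba$. Then
\begin{equation}\label{eq:cells}
K_0(\I_{\geq\lambda})\otimes\mathbb{Q}(q)=\bigoplus_{\nu\geq\lambda}\End(V_\nu).
\end{equation}
This is classical in characteristic zero. In characteristic $p$, the left side contains the right side. The two have equal dimension by Jensen's theorem that the two-sided $p$-cell preorder on $\mathfrak{S}_n$ is the Kazhdan--Lusztig one \cite{Jen}.

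\section{The Full Twist on a Cell}\label{sec:cell}

Fix $\lambda\vdash n$. We first carry a single strand around the blocks to its left. For one block, this is a version of the computation of $B_{w_1}J_n$ in \cite{Con}. Over a field, related statements follow from the perversity of Rickard complexes \cite{HLLY}.

\begin{proposition}\label{prop:strand}
Let $\bb$ be a composition with $b_{p+1}=1$, this part occupying the strand $f$. Suppose that for each $l\leq p$, deleting this part and adding $1$ to $b_l$ gives a composition of shape $>\lambda$. Then every $\bb$-induced Soergel bimodule $M$ satisfies
\[
F(J_f)M\simeq T^pM\qquad\text{in }K^b(\QQ_\lambda).
\]
\end{proposition}

\begin{proof}
We induct on $p$; the case $p=0$ is trivial. Let $k=b_p$ and $d=f-k$, and use the notation of \S\ref{sec:sbim}. Write $\hat F_j=qF(\sigma_j)=(\hat B_j\to tR)$. We claim that for $d\leq j<f$,
\begin{align}
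\hat F_j\otimes\big(M_{j+1}\to tM_{j+2}\big)&\simeq\big(M_j\to tM_{j+1}\big),\label{eq:out}\\
\hat F_j\otimes\big(q^2M_{j+1}\xrightarrow{z-x_j}tM_j\big)&\simeq q^2\big(q^2M_{j+2}\xrightarrow{z-x_{j+1}}tM_{j+1}\big).\label{eq:back}
\end{align}
The unlabeled arrows are the natural surjections. In both cases, we decompose the left side by Lemma \ref{lem:decomp} and perform two Gaussian eliminations.

In \eqref{eq:out}, the map $\hat B_jM_{j+1}\to\hat B_jM_{j+2}$ is the identity on the summand $M_{j+2}\cdot(z-x_{j+1})$, and it sends $M_j\cdot1$ into $M_{j+2}\cdot1$. The map $\hat B_jM_{j+2}\to M_{j+2}$ is the identity on $M_{j+2}\cdot1$. Cancelling these two identities leaves $M_j\to M_{j+1}$, with no correction term.

In \eqref{eq:back}, the map $\hat B_jM_{j+1}\to\hat B_jM_j$ sends $M_j\cdot1$ identically onto $M_j\cdot(z-x_j)$. It sends $M_{j+2}\cdot(z-x_{j+1})$ into $M_j\cdot1$, because $(z-x_j)(z-x_{j+1})$ is $s_j$-invariant. The map $\hat B_jM_j\to M_j$ is the identity on $M_j\cdot1$. Cancelling leaves the right side of \eqref{eq:back}.

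Now $J_f=\xi J_d\eta$, where $\xi=\sigma_{f-1}\cdots\sigma_d$ and $\eta=\sigma_d\cdots\sigma_{f-1}$. The bimodule $M_d$ is $\bc$-induced, so it vanishes in $\QQ_\lambda$ by hypothesis. Applying \eqref{eq:out} for $j=f-1,\dots,d$ gives
\[
F(\eta)M\simeq q^{-k}\big(M_d\to tM_{d+1}\big)\simeq q^{-k}t\,M_{d+1}.
\]
Since $M_{d+1}$ is $\bb'$-induced, the inductive hypothesis gives $F(J_d)M_{d+1}\simeq T^{p-1}M_{d+1}$. Finally, Lemma \ref{lem:decomp} and the vanishing of $M_d$ give
\[
\hat F_dM_{d+1}\simeq\big(q^2M_{d+2}\xrightarrow{z-x_{d+1}}tM_{d+1}\big).
\]
Applying \eqref{eq:back} for $j=d+1,\dots,f-1$, we get $F(\xi)M_{d+1}\simeq q^{k-2}t\,M$. The three shifts multiply to $T^p$.
\end{proof}

\begin{corollary}\label{cor:shift}
Let $\ba=\lambda^t$. Then $\FT\otimes B_\ba\simeq\theta_\lambda B_\ba$ in $K^b(\QQ_\lambda)$.
\end{corollary}

\begin{proof}
Let $f$ be the first strand of the block $a_{j+1}$, and split this strand off to obtain a refinement $\bb$ of $\ba$. Then $B_\ba$ is $\bb$-induced. Moving one strand from a block to an earlier block, which is at least as large, increases $\ba$ in the dominance order. So Proposition \ref{prop:strand} gives $F(J_f)B_\ba\simeq T^jB_\ba$. For $0\leq i<a_{j+1}$ we have
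\[
J_{f+i}=(\sigma_{f+i-1}\cdots\sigma_f)\,J_f\,(\sigma_f\cdots\sigma_{f+i-1}),
\]
so $F(J_{f+i})B_\ba\simeq Q^iT^jB_\ba$ by \eqref{eq:absorb}. The full twist is the product of all the $J_k$.
\end{proof}

\section{The Eigenmaps}\label{sec:eigen}

\subsection{Splitting Maps}\label{sec:split}

Following \cite{GH22}, we define a closed degree zero map $\chi\colon F^y(\sigma_i)\to F^y(\sigma_i^{-1})$, and two closed maps $\chi_x,\chi_y$ in the opposite direction, by their components:
\[
\begin{array}{c|ccc}
&\chi&\chi_y&\chi_x\\ \hline
\text{on }B_i&1&y_{i+1}-y_i&x_i-x_i'\\
\text{on }R&y_{i+1}-y_i&1&0
\end{array}
\]
Then $\chi\chi_y$ and $\chi_y\chi$ are multiplication by $y_{i+1}-y_i$. The composite $\chi\chi_x=x_i-x_i'$ is homotopic to $x_i-x_{i+1}$ by dot sliding. Modulo $\Y$, the map $\chi$ induces multiplication by $\pm(x_i-x_{i+1})$ on cohomology.

Let $\gamma$ be a positive braid given by a reduced word, and let $\bar\gamma$ be the reversed word. Applying $\chi$ at every crossing of $\bar\gamma$ gives a closed degree zero map
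\[
\psi_\gamma\colon F^y(\gamma\bar\gamma)\to F^y(\gamma\gamma^{-1})\simeq R[\Y].
\]
When $\gamma$ is the half twist, we obtain $\psi\colon\FT^y\to R[\Y]$. Set
\[
H:=H^\bullet\big(\Hom(R[\Y],\FT^y)\big),\qquad D:=\prod_{i<j}(y_i-y_j).
\]
Composition with $\psi$ is an $R[\Y]$-linear map $H\to R[\Y]$, which we also denote by $\psi$. The half twist has one crossing for each pair of strands. Using $\chi_x$ or $\chi_y$ at each of these crossings, we see that $\psi$ is a homotopy equivalence after inverting $D$, and that
\begin{equation}\label{eq:image}
\psi(H)\supset\prod_{i<j}(x_i-x_j,\ y_i-y_j).
\end{equation}

Call any closed degree zero map $\FT^y\to R[\Y]$ a \emph{splitting map} if it induces a bijection $H[D^{-1}]\to R[\Y][D^{-1}]$.

\begin{lemma}\label{lem:unique}
Every splitting map $\psi'$ induces $\pm\psi$ on $H$.
\end{lemma}

\begin{proof}
We have $\psi'=u\psi$ for a degree zero unit $u$ of $R[\Y][D^{-1}]$. Thus $u=\pm\prod(y_i-y_j)^{e_{ij}}$ with $\sum e_{ij}=0$. By \eqref{eq:image}, the element $u\prod(x_i-x_j)$ lies in $\psi'(H)\subset R[\Y]$. So all the $e_{ij}$ are nonnegative, and hence zero.
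\end{proof}

\subsection{Constructing Alpha}

The only computation of link homology that we need is the following \cite{EH19,HM19}: over $\Z$, the cohomology of $\Hom(R,\FT)$ is free abelian and is concentrated in even homological degrees.

\begin{proposition}\label{prop:exist}
The $\Z[\Y]$-module $H$ is free, and $\psi\colon H\to R[\Y]$ is injective. Its image contains every $\Delta_\lambda$.
\end{proposition}

\begin{proof}
The complex $\Hom(R,\FT)$ is a bounded complex of free abelian groups with free cohomology, so it deformation retracts onto that cohomology. By homological perturbation, $\Hom(R[\Y],\FT^y)$ is homotopy equivalent to a complex of free $\Z[\Y]$-modules lying in even degrees. Hence $H$ is free. Since $\psi$ is bijective after inverting $D$, it is injective.

A free module over the factorial ring $\Z[\Y]$ is the intersection of its localizations at the height one primes $\mathfrak{p}$. It therefore suffices to show that $\Delta_\lambda\in\psi(H)_\mathfrak{p}$ for each $\mathfrak{p}$. This is clear if $D\notin\mathfrak{p}$. Otherwise $\mathfrak{p}=(y_i-y_j)$ for some $i<j$. Then $\psi(H)_\mathfrak{p}$ contains $x_i-x_j$ and $y_i-y_j$, by \eqref{eq:image}. The determinant $\Delta_\lambda$ lies in the ideal they generate, since two of its rows agree modulo that ideal.
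\end{proof}

This defines $\alpha_\lambda^y:=\psi^{-1}(\Delta_\lambda)$. We write $C_\lambda=\Cone(\alpha_\lambda)$.

\begin{lemma}\label{lem:central}
For every braid $\beta$ we have $F(\beta)C_\lambda\simeq C_\lambda F(\beta)$. Moreover, the maps $\alpha_\lambda\otimes\mathrm{id}_\FT$ and $\mathrm{id}_\FT\otimes\alpha_\lambda$ are homotopic.
\end{lemma}

\begin{proof}
Conjugation by $F^y(\sigma_i)$ is an autoequivalence of the homotopy category of $y$-ifications. It fixes $R[\Y]$ and $\FT^y$ up to equivalence, by (Y2). By dot sliding, it acts on $\End(R[\Y])=R[\Y]$ by applying $s_i$ to both alphabets. So it takes $\psi$ to a splitting map $\psi'$, and $\alpha_\lambda^y$ to a map $\alpha'$ with $\psi'\alpha'=s_i\Delta_\lambda=-\Delta_\lambda$. By Lemma \ref{lem:unique} and Proposition \ref{prop:exist}, $\alpha'$ is homotopic to $\pm\alpha_\lambda^y$. The first claim follows on setting $\Y=0$.

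The $y$-ified versions of the two maps in the second claim define classes in $H^\bullet\Hom(\FT^y,\FT^y\otimes\FT^y)\cong H$, which has no $D$-torsion. They become equal after composition with $\psi\otimes\psi$, and this map is invertible once $D$ is inverted.
\end{proof}

\subsection{The Eigenmap on a Cell}

Fix $\lambda$, and put $\ba=\lambda^t=(a_1,\dots,a_r)$ and $B=B_\ba$. We use a bar to denote the specialization that sets $y_k=w_l$ for every strand $k$ in the $l$th block of $\ba$. Here $w_1,\dots,w_r$ are new variables of degree $T$. Let $V=\prod(x_i-x_j)$, taken over the pairs $i<j$ that lie in a common block.

\begin{lemma}\label{lem:det}
For every $\nu\vdash n$, the polynomial $\bar\Delta_\nu$ is divisible by $V$, and
\[
(\bar\Delta_\nu/V)\big|_{x=0}=
\begin{cases}
\pm\prod_{l<m}(w_l-w_m)^{a_m}&\text{if }\nu=\lambda,\\
0&\text{if }\nu\neq\lambda.
\end{cases}
\]
\end{lemma}

\begin{proof}
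Within the $l$th block, replace the rows by their successive divided differences in $x$, of orders $p=0,\dots,a_l-1$. Doing this in every block divides the determinant by $\pm V$. At $x=0$, the entry in row $(l,p)$ and column $(i,j)$ is $w_l^{\,j}$ if $i=p$, and is zero otherwise. The matrix is therefore block diagonal, and its $p$th block $(w_l^{\,j})$ has size $\lambda_{p+1}\times\nu_{p+1}$. If $\nu\neq\lambda$, some block is not square and the determinant vanishes. If $\nu=\lambda$, the blocks are Vandermonde matrices.
\end{proof}

\begin{proposition}\label{prop:key}
The map $\alpha_\lambda\otimes B$ is an isomorphism in $K^b(\QQ_\lambda)$. If $\nu\neq\lambda$ and $\theta_\nu=\theta_\lambda$, then $\alpha_\nu\otimes B$ is zero there.
\end{proposition}

\begin{proof}
The specialized curvature $\sum_k(x_k-x_k')\bar y_k$ vanishes on $B$. So $B[w]$, with zero connection, is a curved complex for this curvature, and we can form $X:=\overline{\FT^y}\otimes B$.

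\emph{Step 1: dividing the splitting map by $V$.} Write the full twist braid as $(\gamma\bar\gamma)(\gamma_\ba\bar\gamma_\ba)$. Here $\gamma_\ba$ is the product of the half twists on the blocks, and $\bar\gamma$ reverses the order of the blocks without braiding within them. By (Y2) we may regard $\psi_\gamma\otimes\psi_{\gamma_\ba}$ as a splitting map. By Lemma \ref{lem:unique}, it takes $\alpha_\nu^y$ to $\pm\Delta_\nu$.

After specialization, the crossings within the blocks have no backwards arrows. By \eqref{eq:absorb}, the complex $F(\gamma_\ba\bar\gamma_\ba)B$ is homotopy equivalent to a quantum shift of $B$. Under this equivalence, $\psi_{\gamma_\ba}\otimes B$ becomes an element of $\End(B)[w]$ of homological degree zero. It is thus independent of $w$, and it can be read off on cohomology modulo $w$. Each changed crossing contributes the corresponding difference $\pm(x_i-x_j)$, so this element is left multiplication by $\pm V$.

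Since $\psi_\gamma$ is a map of bimodules, our splitting map tensored with $B$ is therefore homotopic to $V\varphi$ for a closed map $\varphi\colon X\to B[w]$. The ring $\End(B)[w]$ has no elements of odd homological degree, so homotopic maps in it are equal. Also $\End(B)=B$ is free as a left $R$-module, so we may cancel $V$. We obtain
\begin{equation}\label{eq:factor}
\varphi\circ(\bar\alpha_\nu^y\otimes B)=\pm\bar\Delta_\nu/V\qquad\text{in }\End(B)[w].
\end{equation}

\emph{Step 2: passing to the quotient.} Let $\mathcal{E}=\End_{\QQ_\lambda}(B)$. This is a quotient of $R\otimes_{R^\ba}R$. So it is nonnegatively graded, and its degree zero part $\mathcal{E}_0$ is a quotient of $\Z$. Consider the complex
\[
K=\Hom_{\QQ_\lambda}(B[w],X).
\]
By Corollary \ref{cor:shift}, the cohomology of $K/(w)K$ is a free $\mathcal{E}$-module of rank one. It is generated by the class $\iota$ of an isomorphism $\theta_\lambda B\to\FT\otimes B$, and it lies in a single homological degree $e$.

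The subcomplex $(w)K$ is filtered by the powers of the ideal $(w)$, and this filtration is finite in each homological degree. The subquotients are sums of copies of $K/(w)K$, shifted up by at least $2$. Hence $(w)K$ has no cohomology in degrees $\leq e+1$, and
\[
H^e(K)\xrightarrow{\ \cong\ }H^e(K/(w)K).
\]
We regard $\iota$ as a class in $H^e(K)$ through this isomorphism.

\emph{Step 3: comparing coefficients.} Suppose $\theta_\nu=\theta_\lambda$. By degree, the class of $\bar\alpha_\nu^y\otimes B$ in $H^e(K)$ is $c_\nu\iota$ for some $c_\nu\in\mathcal{E}_0$. Let $h\in\mathcal{E}_0[w]$ be the image of $\varphi\circ\iota$ under the projection $\mathcal{E}\to\mathcal{E}_0$. By \eqref{eq:factor},
\[
c_\nu\,h=\pm(\bar\Delta_\nu/V)\big|_{x=0}\qquad\text{in }\mathcal{E}_0[w].
\]
For $\nu=\lambda$, the right side has a coefficient equal to $\pm1$, by Lemma \ref{lem:det}. Hence $c_\lambda$ is a unit, and so is one of the coefficients of $h$. For $\nu\neq\lambda$, the right side is zero, so $c_\nu=0$. Setting $w=0$ gives both claims.
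\end{proof}

\begin{corollary}\label{cor:lower}
For every $M\in\I_{\geq\lambda}$, the complex $C_\lambda M$ is contractible in $K^b(\QQ_\lambda)$.
\end{corollary}

\begin{proof}
The bounded complexes $M$ with this property form a thick subcategory of $K^b(SBim_n)$, and it contains $\I_{>\lambda}$. By Proposition \ref{prop:key} and Lemma \ref{lem:central}, it contains $F(\beta)BF(\beta')$ for all braids $\beta,\beta'$. By Lemma \ref{lem:slide}, the same holds with $B$ replaced by any $B_\bb$ of shape $\lambda$. Finally, every product of the $B_i$ is an iterated cone of shifted Rouquier complexes.
\end{proof}

\section{The Infinite Projectors}\label{sec:proj}

\subsection{Categorical Idempotents}

The constructions of this subsection are formal; compare \cite{Hog17}. We will repeatedly use the following observation about bounded below complexes $A,X,A'$:
\begin{equation}\label{eq:hpt}
\text{if }AX^jA'\simeq0\text{ for every }j,\text{ then }AXA'\simeq0 .
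\end{equation}
Indeed, we can perturb the given contractions by $d_X$. Each successive term of the perturbation series lowers the degree in $A\otimes A'$, so the series is finite on each term.

\begin{proposition}\label{prop:idem}
Let $\I$ be one of the ideals of \S\ref{sec:ideals}. There is a complex $U$ in $\I$, concentrated in nonnegative degrees, and a triangle $E\to R\to U$ with the following properties.
\begin{enumerate}
\item $EX\simeq0\simeq XE$ for all $X\in K^+(\I)$.
\item $XE\simeq0$ for every bounded complex $X$ that is contractible modulo $\I$.
\item The triangle lifts to a triangle $E^y\to R[\Y]\to U^y$ of $y$-ifications.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $G$ generate $\I$ under shifts, sums and summands. The ring $\End(G)$ is Noetherian, so its module $\Hom(R,G)$ has a graded resolution by finitely generated free modules. This resolution is obtained by applying $\Hom(-,G)$ to a complex $R\to U^0\to U^1\to\cdots$ with all $U^j\in\I$. Let $E$ be this augmented complex, with $R$ in degree zero. Then $\Hom(E,M)$ is acyclic for all $M\in\I$.

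(1) Let $M\in\I$. The complex $EM$ has its terms in $\I$, and $\Hom(EM,G)\cong\Hom(E,GM^\vee)$ is acyclic. The latter is a bounded above complex of projective $\End(G)$-modules, so it is contractible. Hence $EM\simeq0$, and similarly $ME\simeq0$. Now apply \eqref{eq:hpt}.

(2) The identity of $X$ is homotopic to a chain map $f$ whose components factor through $\I$. The map $f\otimes E$ preserves the finite filtration of $XE$ by the subcomplexes $X^{\geq j}E$. By (1), it is nullhomotopic on each subquotient. So it is nilpotent up to homotopy, and it is also homotopic to the identity.

(3) The complex $\Hom(E,U)$ is the inverse limit of the surjective tower of acyclic complexes $\Hom(E,U^{\leq j})$, so it is acyclic. Hence $\End(U)\to\Hom(R,U)$ is a quasi-isomorphism. It follows that $\End(U)$ has no cohomology in negative degrees, and that each $x_i-x_i'$ is nullhomotopic on $U$.

These homotopies give the part of a connection that is linear in $\Y$. The obstructions to extending it to order $m\geq2$ lie in $H^{2-2m}(\End U)=0$. The resulting series is finite on each term, because $U$ is bounded below. The map $R\to U$ remains closed, since the new components of the connection lower the homological degree.
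\end{proof}

Denote the complexes associated with $\I_{\geq\lambda}$ by $U_{\geq\lambda},E_{\geq\lambda}$, and those associated with $\I_{>\lambda}$ by $U_{>\lambda},E_{>\lambda}$. Define
\[
P_\lambda:=U_{\geq\lambda}E_{>\lambda},\qquad P_\lambda^y:=U^y_{\geq\lambda}E^y_{>\lambda}.
\]
For a standard tableau $\tau$, let $\lambda^{(k)}$ be the shape formed by its first $k$ boxes. We regard $P_{\lambda^{(k)}}$ as a complex on the first $k$ strands, and set
\[
P_\tau:=P_{\lambda^{(1)}}\cdots P_{\lambda^{(n)}},\qquad P^y_\tau:=P^y_{\lambda^{(1)}}\cdots P^y_{\lambda^{(n)}}.
\]

\begin{lemma}\label{lem:branch}
If $\kappa\vdash n-1$ is not contained in $\lambda\vdash n$, then $P_\kappa P_\lambda\simeq0$.
\end{lemma}

\begin{proof}
Let $\mathcal{J}\subset SBim_n$ be generated under shifts, sums and summands by $\I_{>\kappa}\otimes SBim_n$ and $\I_{>\lambda}$. It is generated by a single object $G$. We claim that $\mathcal{J}$ contains every product $Y=MM'$ with $M\in\I_{\geq\kappa}$ and $M'\in\I_{\geq\lambda}$.

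First work over an algebraically closed field. By the branching rule, the block $\End(V_\kappa)$ annihilates $V_\lambda$. So $[Y]$ lies in $K_0(\mathcal{J})\otimes\mathbb{Q}(q)$, by \eqref{eq:cells}. This space is spanned by a subset of the basis of indecomposable objects, so $Y\in\mathcal{J}$.

Over $\Z$, consider the degree zero part of the cokernel of the composition map
\[
\Hom(G,Y)\otimes\Hom(Y,G)\to\End(Y).
\]
It is a finitely generated abelian group. Morphism spaces commute with base change, so this group vanishes after tensoring with every algebraically closed field. It is therefore zero. Thus $\mathrm{id}_Y$ factors through $\mathcal{J}$, which proves the claim.

We have $E_{>\kappa}YE_{>\lambda}\simeq0$ for every $Y\in\mathcal{J}$. Also $U_{>\kappa}P_\kappa\simeq0$, so that $P_\kappa\simeq E_{>\kappa}P_\kappa$. Hence
\[
P_\kappa P_\lambda\simeq E_{>\kappa}(P_\kappa U_{\geq\lambda})E_{>\lambda}\simeq0
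\]
by the claim and \eqref{eq:hpt}.
\end{proof}

\subsection{Diagonalization}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We have a triangle $P_\lambda\to U_{\geq\lambda}\to U_{\geq\lambda}U_{>\lambda}$. Its third term is equivalent to $U_{>\lambda}$, because $E_{\geq\lambda}U_{>\lambda}\simeq0$. For the smallest $\lambda$ we have $U_{\geq\lambda}\simeq R$, and for the largest we have $U_{>\lambda}\simeq0$. This proves (1) for partitions.

The complex $P_\lambda$ lies in $K^+(\I_{\geq\lambda})$, and it annihilates $K^+(\I_{>\lambda})$ on both sides. Therefore $P_\lambda XP_\nu\simeq0$ for $\lambda\neq\nu$ and every bounded below $X$. Together with (1), this gives
\[
XP_\lambda\simeq P_\lambda XP_\lambda\simeq P_\lambda X .
\]
Taking $X=R$ proves (2) for partitions. By Corollary \ref{cor:lower} and Proposition \ref{prop:idem}(2), we have $C_\lambda U^j_{\geq\lambda}E_{>\lambda}\simeq0$ for every $j$. Thus $C_\lambda P_\lambda\simeq0$ by \eqref{eq:hpt}, which proves (3).

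Now tensor together the decompositions of the identity on $1,2,\dots,n$ strands. This writes $R$ as an iterated extension of products $P_{\lambda^{(1)}}\cdots P_{\lambda^{(n)}}$, one for each sequence of partitions $\lambda^{(k)}\vdash k$. By Lemma \ref{lem:branch}, such a product is contractible unless the sequence is a standard tableau. The factors commute by (3), which gives (1) and (2) for tableaux. By (3), the full twist on the first $k$ strands acts on $P_\tau$ by the shift $\theta_{\lambda^{(k)}}$. Since $J_k$ is the ratio of two consecutive full twists, we obtain (4).

Each triangle used above has a $y$-ification, by Proposition \ref{prop:idem}(3). Each contractibility statement passes to the $y$-ifications by (Y1). So the same argument proves the $y$-ified statements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Existence and uniqueness follow from Proposition \ref{prop:exist}. Let $\Pi$ be the product of all the $C_\nu$, in any order. By Theorem \ref{thm:B}(3), $\Pi P_\lambda\simeq0$ for every $\lambda$. So $\Pi\simeq0$ by Theorem \ref{thm:B}(1). The $y$-ified product is contractible by (Y1).

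It remains to show that $C_\lambda$ cannot be omitted. Let $B=B_{\lambda^t}$, which is nonzero in $\QQ_\lambda$ by \eqref{eq:cells} in characteristic zero. Let $\mathcal{B}\subset K^b(\QQ_\lambda)$ be the triangulated subcategory generated by the shifts of $B$. By Proposition \ref{prop:key}, $\alpha_\lambda\otimes X$ is invertible for all $X\in\mathcal{B}$. So tensoring with any $C_\nu$ preserves $\mathcal{B}$.

It suffices to show that if $X\in\mathcal{B}$ and $C_\nu X\simeq0$ for some $\nu\neq\lambda$, then $X\simeq0$. In this situation $\alpha_\lambda^{-1}\alpha_\nu$ is an invertible element of degree $\theta_\nu/\theta_\lambda$ in the graded endomorphism ring of $X$. That ring is bounded in homological degree and bounded below in quantum degree. If $\theta_\nu\neq\theta_\lambda$, then either this element or its inverse is nilpotent for degree reasons. If $\theta_\nu=\theta_\lambda$, then $\alpha_\lambda^{-1}\alpha_\nu$ is a natural endomorphism that vanishes on $B$, by Proposition \ref{prop:key}, so it is nilpotent on $X$. In both cases $X\simeq0$.
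\end{proof}

\section{Applications to Link Homology}\label{sec:links}

\subsection{Colored Homology}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We first show that the projectors slide past crossings. Let $\gamma$ be a braid in which one strand passes over, or under, a cable of $n$ strands. Let $\I$ be one of the ideals of \S\ref{sec:ideals} on the first $k\leq n$ strands of the cable, on one side of $\gamma$. Let $\I'$ be the same ideal on the other side, and let $U,E$ and $U',E'$ be the associated complexes.

By Lemma \ref{lem:slide}, conjugation by $F(\gamma)$ takes $\I$ onto $\I'$. Proposition \ref{prop:idem}(1) and \eqref{eq:hpt} then give
\[
E'F(\gamma)U\simeq0\simeq U'F(\gamma)E .
\]
By (Y1), the same holds for the $y$-ifications. Hence the natural maps
\begin{gather*}
F^y(\gamma)U^y\longrightarrow U'^yF^y(\gamma)U^y\longleftarrow U'^yF^y(\gamma),\\
F^y(\gamma)E^y\longleftarrow E'^yF^y(\gamma)E^y\longrightarrow E'^yF^y(\gamma)
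\end{gather*}
are homotopy equivalences. The projectors $P_\lambda^y$ and $P_\tau^y$ are tensor products of such complexes $U^y$ and $E^y$, so they too slide past $\gamma$. All of this survives base change to $\Bbbk$.

The rest is the usual cabling argument \cite{CK12}, in the form given in \cite[\S5.2]{Con}. Sliding, together with the trace property of $y$-ified Hochschild cohomology, shows that the position of the projector on each component is irrelevant. We may therefore perform braid relations, conjugations and stabilizations away from the projectors. By the $y$-ified Markov moves, stabilizing a cabled strand inserts a positive or negative full twist on the cable, up to a shift. By Theorem \ref{thm:B}(3), this twist acts on the projector by the shift $\theta_\lambda^{\pm1}$, where $\lambda$ is its shape.
\end{proof}

\subsection{Twist Families}

\begin{proof}[Proof of Theorem \ref{thm:D}]
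We regard $\FT$ and the $C_\lambda$ as complexes on $N$ strands. For $X\in K^b(SBim_N)$, put
\[
\mathcal{M}(X)=\bigoplus_{m\geq0}HHH(X\otimes\FT^{\otimes m}).
\]
Let $\alpha_\lambda$ act by inserting a new factor $\FT$ on the far right. By Lemma \ref{lem:central}, inserting it next to any other factor $\FT$ gives the same operator. In particular these operators commute, so $\mathcal{M}(X)$ is a module over the Noetherian ring
\[
S=\Z[x_1,\dots,x_N][\alpha_\lambda:\lambda\vdash n].
\]
The triangle $\theta_\lambda X\to X\,\FT\to XC_\lambda$ gives exact sequences
\[
\mathcal{M}(X)_m\xrightarrow{\ \alpha_\lambda\ }\mathcal{M}(X)_{m+1}\longrightarrow\mathcal{M}(XC_\lambda)_m
\]
that are compatible with the action of $S$.

Suppose that $\mathcal{M}(XC_\lambda)$ is finitely generated. The part of $\mathcal{M}(X)/\alpha_\lambda\mathcal{M}(X)$ with $m\geq1$ embeds in it, and the part with $m=0$ is finitely generated over $\Z[x_1,\dots,x_N]$. So this quotient is finitely generated. By induction on $m$, lifts of its homogeneous generators generate $\mathcal{M}(X)$.

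By Theorem \ref{thm:A}, the module $\mathcal{M}(F(\beta)\bigotimes_\lambda C_\lambda)$ is zero. Removing the cones one at a time shows that $\mathcal{M}(F(\beta))$ is finitely generated. Its $\Z$-torsion is an $S$-submodule, so it too is finitely generated, and one positive integer annihilates it.

The same argument applies after base change to a field. The last assertion is then the Hilbert--Serre theorem, since $x_i$ has degree $Q$ and $\alpha_\lambda$ has degree $s\,\theta_\lambda$.
\end{proof}

\end{document}
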